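# Critical Node Cut Has a Parameterized Approximation Scheme on All Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Critical Node Cut (CNC) one removes at most $k$ vertices from a graph so as to leave as few connected pairs as possible. Knop, Melissinos, and Vasilakis proved that CNC is W[1]-hard even when $k$ is combined with several restrictive structural parameters, and gave an approximation scheme parameterized by treewidth. We show that approximation requires no structural assumption. First, we give a deterministic algorithm that respects the budget exactly and computes a $(1+\varepsilon)$-approximate solution in time $(k/\varepsilon)^{O(k)}n^{O(1)}$ on every graph. Second, the same holds for strong components of digraphs, and for every monotone symmetric norm of the component weights under arbitrary non-negative vertex weights. In fact, one list of deletion sets, computed without knowing the objective, contains a near-optimal solution for each of these objectives. Finally, the exponent of $1/\varepsilon$ is optimal up to a constant factor unless $k$-Clique can be solved in time $f(k)n^{o(k)}$.

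## 1 Introduction

Consider a graph $G$ and a budget $k$. The Critical Node Cut problem (CNC) is to choose at most $k$ vertices whose removal leaves the fewest pairs of vertices joined by a path. It is a standard model for immunizing a population or disrupting a network with limited resources [3]. Deciding whether the optimum is zero is Vertex Cover.

Unlike Vertex Cover, CNC is W[1]-hard parameterized by $k$ [15], and restricting the structure of $G$ helps little. Hardness holds for $k$ plus the treewidth $\mathrm{tw}$ [1]. Knop, Melissinos, and Vasilakis [16] extended it to the sum of $k$, feedback edge set number, maximum degree, and pathwidth. They also gave a $(1+\varepsilon)$-approximation in time $(\mathrm{tw}/\varepsilon)^{O(\mathrm{tw})}n^{O(1)}$. That scheme needs a tree decomposition of small width, so it does not settle whether the natural parameter $k$ alone allows approximation.

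**Our Contribution.** We show that it does. CNC has a deterministic $(1+\varepsilon)$-approximation in time $(k/\varepsilon)^{O(k)}n^{O(1)}$ on all graphs, using at most $k$ deletions (Corollary 8). The result also holds for digraphs, where we count strongly connected pairs, and for edge deletions.

This follows from a theorem that mentions no objective function (Theorem 7). Given a vertex-weighted digraph, we compute in the same time a list of $(k\log n/\varepsilon)^{O(k)}$ sets of at most $k$ vertices. For *every* set $S^*$ of at most $k$ vertices, some listed set $S$ has the following property: simultaneously for all $j$, the $j$ heaviest components of $G-S$ weigh at most $1+\varepsilon$ times as much as the $j$ heaviest components of $G-S^*$.

We thus obtain an approximation scheme for every monotone symmetric norm of the component weights (Corollary 9). This includes the weight of the largest component, the objective of Component Order Connectivity [12], and the sum-of-squares objective of [4]. For approximation, it addresses the question in [16] about other functions of the component sizes.

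Our main technical step is Theorem 5. It finds a deletion set whose components around prescribed vertices are almost contained in those of an unknown solution. The error is measured against the largest of these components, however heavy the rest of the graph is.

Lastly, Theorem 10 gives two limits. A dependence of $(1/\varepsilon)^{o(k)}$ would solve $k$-Clique in time $f(k)n^{o(k)}$. Maximizing the number of *separated* pairs has no such scheme at all unless FPT = W[1].

**Related Work.** The closest results concern balanced separators. Feige and Mahdian [13] treated undirected graphs, and Anand, Lee, Li, and Saranurak [2] extended their result to digraphs and to all balance ratios $b$. If $k$ deletions can leave components of size at most $bn$, their randomized algorithms find $k$ deletions leaving components of size at most $(b+\varepsilon)n$. The time is linear in the graph size and exponential in $k/\varepsilon^2$, up to logarithmic factors in the exponent. The error $\varepsilon n$ is additive, so it gives no constant ratio when the optimal components have size $o(n)$.

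Other algorithms exceed the budget. Examples are the polynomial-time algorithm of [4] and the FPT algorithm of Gaikwad, Maity, and Leeja R [14], which meets a component size bound with $4k^2$ edge deletions. Exact FPT algorithms are known when the component size bound is also a parameter [5, 12].

We use important cuts [7, 18] and iterative compression [21]. Processing a last strong component first comes from the algorithm for Directed Feedback Vertex Set [8]. Pushing the cut around vertices that reach no terminal comes from work on shadows [9, 19]. The sources of our two sampling lemmas are given in Section 3.

## 2 Preliminaries

Digraphs have no loops but may have parallel arcs. A *component* is the vertex set of a strongly connected component. We identify an undirected graph with the digraph having two opposite arcs for each edge. We set $\mathrm{pairs}(G)=\sum_C\binom{|C|}{2}$, summing over the components of $G$.

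Weights are non-negative rationals in binary, and $w(X)=\sum_{v\in X}w(v)$. The notation $O^*$ hides factors polynomial in the input length. Throughout, $n\ge2$ bounds the number of vertices, $k\ge1$, and $0<\varepsilon\le1/2$. We use the standard bound $(\log n)^{O(k)}\le k^{O(k)}n^{O(1)}$, which follows by comparing $\log n$ with $k^2$.

Our general setting is the following.

> **Instance:** A digraph $G$, vertex weights $w$, a set $A\subseteq V(G)$ of deletable vertices, and an integer $k$.
>
> **Solution:** A set $S\subseteq A$ with $|S|\le k$.

For a solution $S$, let $x(S)\in\mathbb{Q}^n$ list the weights of the components of $G-S$ in non-increasing order, padded with zeros. Let $\mathrm{top}_j(S)$ be the sum of its first $j$ entries. CNC has unit weights and $A=V(G)$, and minimizes $\mathrm{pairs}(G-S)$.

For $Y\subseteq V(G)$, let $\partial_G(Y)$ be the set of arcs leaving $Y$, and let $d_G(Y)=|\partial_G(Y)|$. For disjoint sets $X\neq\varnothing$ and $T$, let $\lambda_G(X,T)$ be the minimum of $d_G(Y)$ over $X\subseteq Y\subseteq V(G)\setminus T$. A minimizer is *$(X,T)$-tight*. We allow $T=\varnothing$.

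By Menger's theorem, $\lambda_G(X,T)$ is the maximum number of arc-disjoint paths from $X$ to $T$. By submodularity, tight sets are closed under union and intersection. One maximum flow computation finds the smallest tight set.

An *$s$-region* is a set $Z\ni s$ all of whose vertices are reachable from $s$ in $G[Z]$. For an arc set $F$, the vertices reachable from $s$ in $G-F$ form an $s$-region $Z$ with $\partial(Z)\subseteq F$. In particular:

**(R)** If $s\in Y$, the vertices reachable from $s$ in $G[Y]$ form an $s$-region $Z\subseteq Y$ with $\partial(Z)\subseteq\partial(Y)$.

An $s$-region $Z$ disjoint from a set $O$ is *$O$-important* if no $s$-region $Z'\supsetneq Z$ disjoint from $O$ has $d(Z')\le d(Z)$. We use two known results.

**Lemma 1** ([7, 18]; see [11, Chapter 8] for digraphs). *There are at most $4^i$ $O$-important $s$-regions $Z$ with $d(Z)\le i$, and they can be listed in time $O^*(4^i)$.*

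**Lemma 2** (weak majorization, see [17]). *Let $x,y\in\mathbb{R}^n_{\ge0}$. Suppose that for every $j$, the sum of the $j$ largest entries of $x$ is at most that of $y$. Then $\Phi(x)\le\Phi(y)$ for every $\Phi\colon\mathbb{R}^n_{\ge0}\to\mathbb{R}$ that is convex, invariant under permuting coordinates, and non-decreasing in each coordinate.*

## 3 Regions and Nets

In this section we show how to represent the weight of a vertex set by a few of its vertices. The first lemma is an arc version of the bound on all-subsets important separators of Anand et al. [2]. We prove the form that we need.

**Lemma 3.** *Let $G$ be a digraph, let $P,O\subseteq V(G)$, let $s\notin O$ be a vertex, and let $i\ge0$. Put $t=4^i(|P|+1)^{2i}$. In time $O^*(t)$ one can list at most $t$ $s$-regions, each disjoint from $O$ and with at most $i$ leaving arcs, such that the following holds. Every $s$-region $Z$ disjoint from $O$ with $d(Z)\le i$ is contained in a listed region $Z'$ with $Z'\cap P=Z\cap P$.*

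*Proof.* For each $P_0\subseteq P\setminus\{s\}$ of size at most $2i$, use Lemma 1 to list the $(O\cup P_0)$-important $s$-regions with at most $i$ leaving arcs.

Given $Z$, put $T=O\cup(P\setminus Z)$ and $\lambda=\lambda(Z,T)\le i$. By (R), some $(Z,T)$-tight set is an $s$-region. Let $Z'$ be an inclusion-maximal one. Then $Z'\cap P=Z\cap P$, and it remains to show that $Z'$ is listed.

Fix $\lambda$ arc-disjoint paths from $Z$ to $T$. Let $T_1$ consist of $O$ and the last vertices of these paths, so that $\lambda(Z,T_1)=\lambda$. Consider each arc $e\in\partial(Z')$ for which some $(Z,T_1)$-tight set contains both $Z'$ and the head of $e$. Let $Y_e$ be the smallest such set. By (R), it is an $s$-region. By the maximality of $Z'$, it contains a vertex $t_e\in T\setminus T_1$.

Let $P_0$ consist of $T_1\setminus O$ and the vertices $t_e$. Then $P_0\subseteq P\setminus Z'$ and $|P_0|\le2\lambda$. Suppose that an $s$-region $Z''\supsetneq Z'$ avoids $O\cup P_0$ and has $d(Z'')\le\lambda$. Then $Z''$ is $(Z,T_1)$-tight and contains the head of some $e\in\partial(Z')$. Hence $t_e\in Y_e\subseteq Z''$, a contradiction. So $Z'$ is $(O\cup P_0)$-important. ∎

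A *$k$-range* of $G$ is a set of one of the following kinds:

- $\varnothing$ or $V(G)$;
- an $s$-region, for some $s$, with at most $k$ leaving arcs;
- a component of $G-F$, for some set $F$ of at most $k$ arcs.

A *$\gamma$-net* of $U\subseteq V(G)$ in $G$ is a set $N\subseteq U$ such that, for all $k$-ranges $R\subseteq R'$,
$$N\cap(R'\setminus R)=\varnothing\quad\Longrightarrow\quad w\big(U\cap(R'\setminus R)\big)\le\gamma\,w(U).$$

Random samples of this kind are used in [2, 13]. We construct nets deterministically by repeated halving, as in [6].

**Lemma 4.** *For $0<\gamma\le1/2$, a $\gamma$-net of $U$ of size $(k\log n/\gamma)^{O(1)}$ can be computed in time $O^*((k\log n/\gamma)^{O(k)})$.*

*Proof.* If $w(U)=0$, return $\varnothing$. Otherwise scale the weights so that $w(U)=1$.

Let $b\ge2$ be a power of two, fixed below. For any set $P$ of at most $b$ vertices, we can list at most $t=n\,b^{O(k)}$ subsets of $P$ that include $R\cap P$ for every $k$-range $R$. For regions, apply Lemma 3 to every $s$, with $O=\varnothing$ and $i=k$. The component of $G-F$ containing $s$ is the intersection of an $s$-region of $G$ and an $s$-region of the reverse digraph, each with at most $k$ leaving arcs. So it suffices to do the same in the reverse digraph and add the pairwise intersections for each $s$.

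Let $2^q$ be the least power of two that is at least $4n/\gamma$. Form a multiset of size $2^q$ with $\lfloor2^qw(v)\rfloor$ or $\lceil2^qw(v)\rceil$ copies of each $v\in U$. The *density* of a set $R$ is the fraction of the multiset lying in $R$. Initially it is within $\gamma/4$ of $w(R\cap U)$.

While the multiset has more than $b$ elements, split it into blocks of size $b$. In each block, pair up the elements and keep one from each pair.

Suppose first that these choices are independent and uniform, and fix a subset listed for the block. Its number of kept elements minus its number of discarded elements is a sum of at most $b/2$ independent signs. By Hoeffding's inequality, this exceeds $\sqrt{b\ln(4t)}$ in absolute value with probability at most $1/(2t)$. The conditional probabilities are binomial tails, so the method of conditional expectations finds choices for which no listed subset exceeds the bound.

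One round therefore changes the density of each $k$-range by at most $\sqrt{\ln(4t)/b}$. There are at most $q=O(\log(n/\gamma))$ rounds, and $\ln(4t)=O(\log n+k\log b)$. Hence some $b=(k\log n/\gamma)^{O(1)}$ makes the total change at most $\gamma/4$.

Let $N$ be the set of vertices in the final multiset. Every $k$-range $R$ now has density within $\gamma/2$ of $w(R\cap U)$. If $N$ misses $R'\setminus R$, then $R$ and $R'$ have equal density, and so $w(U\cap(R'\setminus R))\le\gamma$. ∎

## 4 Anchored Components

In this section we control the components that meet a given set $W$ of vertices, called *anchors*. We work with arc deletions first and return to vertex deletions at the end.

We begin with a sketch. Consider an unknown solution and a last anchored component $B$ that it leaves. Let $Z$ be the set reachable from $B$ after the deletions. We want to cut off a superset of $Z$ that costs no more than $Z$ and has little weight outside $B$. Lemmas 3 and 4 do this under two conditions: we know a set $U\supseteq Z$ of small weight, and the *shadow* $Z\setminus B$ has little weight.

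Neither condition need hold at first, and we achieve them together. If the closest minimum cut encloses too much weight, a net gives an enclosed vertex outside $B$. If this vertex is outside $Z$, making it a sink raises the cut value. If it is in the shadow, it reaches no anchor, and we can remove part of the shadow at the expense of the unknown solution. Each outcome can occur only $k$ times.

Formally, fix a weighted digraph $H$, anchors $W\subseteq V(H)$, an integer $k$, and rationals $\ell>0$ and $0<\delta\le1/2$. Put $\Lambda=|W|+k\log n/\delta$.

An arc set $F^*$ is *admissible* if $|F^*|\le k$ and every component of $H-F^*$ that meets $W$ has weight at most $\ell$. A vertex set $K$ is *safe for $F^*$* if either $K\cap W=\varnothing$, or $w(K\setminus B)\le\delta\ell$ for some component $B$ of $H-F^*$ that meets $W$. Subsets of safe sets are safe.

**Theorem 5.** *In time $O^*(\Lambda^{O(k)})$ one can list $\Lambda^{O(k)}$ arc sets with the following property. For every admissible $F^*$, some listed set $F$ has $|F|\le|F^*|$, and all components of $H-F$ are safe for $F^*$.*

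*Proof.* We describe a procedure that makes *guesses*, each among $\Lambda^{O(1)}$ options, and spends time $O^*(\Lambda^{O(k)})$ between guesses. We show that for each admissible $F^*$, some run with $O(k)$ guesses outputs a suitable $F$. The algorithm explores all runs up to this length. It abandons a run if a step cannot be executed or exceeds these bounds. From now on we fix $F^*$ and follow the correct guesses.

We start with $F=\varnothing$. Let $\Psi(F)$ be the number of arcs of $F^*\setminus F$ with both ends in the same unsafe component of $H-F$. We maintain
$$|F|+\Psi(F)\le|F^*|.\tag{1}$$
We guess whether all components of $H-F$ are safe. If so, we output $F$. Otherwise we run the following phase and repeat.

**Setting up a phase.** Let $K$ be an unsafe component of $H-F$, and let $G=(H-F)[K]$. The digraph $G$ is strongly connected and stays fixed during the phase.

Among the components of $G-F^*$ that meet $W$, let $B$ be one from which no other is reachable in $G-F^*$. We guess an anchor $s\in B$, which determines $K$ and $G$. Let $Z$ be the set reachable from $s$ in $G-F^*$. The procedure does not know $B$ or $Z$. They have the following properties.

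- **(P1)** $B\subseteq Z$ are $k$-ranges of $G$, and $Z$ is an $s$-region with $\partial_G(Z)\subseteq F^*$.
- **(P2)** No vertex of $Z\setminus B$ reaches an anchor in $G-F^*$. Indeed, that anchor would be reachable from $s$ and so lie in $B$. The vertex would then lie in $B$ too.
- **(P3)** $w(B)\le\ell$, and every set $Y$ with $w(Y\setminus B)\le\delta\ell$ is safe. Indeed, $B$ is contained in the component of $H-F^*$ containing $s$.

Let $j$ be the number of arcs of $G$ that belong to $F^*$ and have their tail in $Z$. Then $d_G(Z)\le j\le k$. Also $j\ge1$. Otherwise strong connectivity gives $Z=K$, so $G$ has no arc of $F^*$, and $K=B$ is safe.

The phase will make $O(j)$ guesses, add at most $j$ arcs to $F$, and leave every vertex of $Z$ in a safe component. Subsets of safe components remain safe, so $\Psi$ drops by at least $j$. This preserves (1) and bounds the total number of guesses over all phases by $O(k)$.

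**Peeling.** We maintain a set $L\subseteq K$ of *live* vertices, initially $K$, and write $w_L(Y)=w(Y\cap L)$. To *peel* a set $Y\subseteq L$ is to add $\partial_{G[L]}(Y)$ to $F$ and then remove $Y$ from $L$. No remaining arc goes from a peeled set to a later peeled set or to $L$. Hence every component of $H-F$ inside $K$ lies within one peeled set or within $L$.

We only peel sets $Y$ that are safe and are *paid for* by some $Y_0\subseteq Y\cap Z$. This means that
$$\partial_{G[L]}(Y_0)\subseteq F^*\qquad\text{and}\qquad d_{G[L]}(Y)\le d_{G[L]}(Y_0).$$
We charge the peeling to the arcs of $\partial_{G[L]}(Y_0)$. These are among the $j$ arcs counted above. Their tails leave $L$, so no arc is charged twice. Thus the phase adds at most $j$ arcs to $F$, and it suffices to reach $Z\cap L=\varnothing$ with $O(j)$ guesses.

Until the last peeling of the phase, all anchors of $K$ will be live, and every live vertex will reach an anchor in $G[L]$. This holds initially.

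**Shadow steps.** Suppose that we have a vertex $v\in(Z\setminus B)\cap L$. Let $Y_0\subseteq Z$ be the set reachable from $v$ in $G[L]-F^*$. By (P2), it contains no anchor. Since $v$ reaches an anchor in $G[L]$, we have $i:=d_{G[L]}(Y_0)\ge1$.

Guess $i$, and apply Lemma 3 to $G[L]$ with root $v$, $P=\varnothing$, and $O=W\cap L$. Among the at most $4^i$ listed regions, guess one containing $Y_0$ and peel it. It has no anchor and is paid for by $Y_0$. Then peel the set of live vertices that no longer reach an anchor in $G[L]$. This set has no anchor and no leaving arc in $G[L]$, so it is paid for by $\varnothing$.

We call this a *shadow step at $v$*. It takes $O(i)$ guesses and charges $i\ge1$ arcs. Hence a phase has at most $j$ shadow steps, and together they take $O(j)$ guesses.

**Step 1: Localization.** We first enclose $Z$ in a known set of small live weight.

**Claim.** *With $O(j)$ guesses, and peeling only by shadow steps, we can find a set $U$ with $Z\subseteq U\subseteq K$ and $w_L(U)\le2(k+1)\ell$.*

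*Proof of the claim.* We maintain sets $X$ and $T$ with $s\in X\subseteq Z$ and $T\subseteq K\setminus Z$. Initially $X=\{s\}$ and $T=\varnothing$. Here *tight* means $(X,T)$-tight in the fixed digraph $G$, so peeling does not change which sets are tight. As $X$ and $T$ grow, the value $\lambda=\lambda_G(X,T)$ never decreases, and always $\lambda\le d_G(Z)\le j$.

Call a set $Y$ *light* if $w_L(Y)\le2\ell$. In each round, compute the smallest tight set $Y_{\min}$ and proceed as follows.

*Case (a): $Y_{\min}$ is not light.* Compute a $\frac12$-net of $Y_{\min}\cap L$ in $G$. More than half the weight of this set lies outside $B$. Applied to the ranges $B\subseteq K$, the net property gives a net vertex $v\notin B$. Guess $v$, and guess whether $v\in Z$.

If $v\in Z$, perform a shadow step at $v$. Otherwise add $v$ to $T$. Every tight set contained $v$, so this increases $\lambda$.

*Case (b): $Y_{\min}$ is light.* Let $\widehat U$ be the union of all light tight sets, which is itself tight. A vertex $u$ belongs to $\widehat U$ exactly when the smallest tight set $Y_u$ containing $u$ exists and is light. So one flow computation per vertex finds $\widehat U$ and these sets $Y_u$. Put
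$$U=Y_{\min}\cup\bigcup\{Y_u: u\text{ is the tail of an arc of }\partial_G(\widehat U)\}.$$

This is a union of at most $\lambda+1$ light tight sets. Hence $U$ is tight and $w_L(U)\le2(k+1)\ell$. Moreover, $U\subseteq\widehat U$ contains the tails of all arcs leaving $\widehat U$, so $\partial_G(\widehat U)\subseteq\partial_G(U)$. Both arc sets have size $\lambda$, so they are equal.

Guess whether $Z\subseteq U$, and stop if so. Otherwise, since $Z$ is an $s$-region and $s\in U$, some arc of $\partial_G(U)$ has its head $u$ in $Z$. Guess this arc and add $u$ to $X$. If $\lambda$ does not increase, the new $Y_{\min}$ was tight before and contains $u\notin\widehat U$. It is therefore not light, and the next round is in Case (a).

Each round in Case (a) increases $\lambda$ or performs a shadow step, so there are at most $2j$ of them. Each round in Case (b), except the last, increases $\lambda$ or is followed by a round in Case (a). Thus there are $O(j)$ rounds. ◁

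**Step 2: Reducing the shadow.** Put $\gamma=\delta/(4(k+1))$. Since $L$ only shrinks, from now on $\gamma\,w_L(U)\le\delta\ell/2$.

Compute a $\gamma$-net of $U\cap L$ in $G$, and guess whether it meets $Z\setminus B$. If it does, guess a vertex in the intersection, perform a shadow step there, and repeat with the new $L$. After at most $j$ repetitions the net misses $Z\setminus B$. Then (P1) and $Z\subseteq U$ give
$$w_L(Z\setminus B)\le\delta\ell/2.\tag{2}$$

**Step 3: The last peeling.** Let $Z_1=Z\cap L$. Peeling may have destroyed paths from $s$ to vertices of $Z_1$, so we first restore reachability. For each of the at most $j$ arcs added to $F$ in this phase, guess whether its head lies in $Z_1\setminus\{s\}$. Obtain $G'$ from $G[L]$ by adding an arc from $s$ to each such head.

Then $Z_1$ is an $s$-region of $G'$. To see this, take a path in $G[Z]$ from $s$ to a vertex of $Z_1$. If the path leaves $L$, consider its last arc entering $L$. This arc was added to $F$ when its tail was peeled. Its head is therefore joined to $s$ in $G'$, and the rest of the path lies in $Z_1$.

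The new arcs have both ends in $Z_1$. Hence every superset of $Z_1$ has the same leaving arcs in $G'$ as in $G[L]$. In particular, $\partial_{G'}(Z_1)\subseteq\partial_G(Z)\subseteq F^*$.

Guess $i=d_{G'}(Z_1)\le j$, and compute a $\gamma$-net $N$ of $U\cap L$ in $G'$. Apply Lemma 3 to $G'$ with root $s$, $P=N$, and $O=L\setminus U$. With $O(i)$ guesses, select a listed region $Y$ such that
$$Z_1\subseteq Y\subseteq U\cap L,\qquad d_{G'}(Y)\le i,\qquad Y\cap N=Z_1\cap N.$$

Both $Z_1$ and $Y$ are $k$-ranges of $G'$, so $w(Y\setminus Z_1)\le\delta\ell/2$. With (2), this gives $w(Y\setminus B)\le\delta\ell$, and $Y$ is safe by (P3). It is paid for by $Z_1$. We peel $Y$, after which $Z\cap L=\varnothing$. This completes the phase and the proof. ∎

We now return to an instance $(G,w,A,k)$ with vertex deletions.

**Corollary 6.** *Given also $W\subseteq V(G)$, $\ell$, and $\delta$, one can list $\Lambda^{O(k)}$ solutions in time $O^*(\Lambda^{O(k)})$ with the following property. Let $S^*$ be a solution such that all components of $G-S^*$ meeting $W$ have weight at most $\ell$. Then there is a listed $S$ such that every component $Q$ of $G-S$ meeting $W$ satisfies $w(Q\setminus B)\le\delta\ell$ for some component $B$ of $G-S^*$.*

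*Proof.* Try each of the at most $(|W|+1)^k$ solutions $S_0\subseteq W$. Construct the *split digraph* $H$ of $G-S_0$ as follows.

- Each vertex $v$ becomes two vertices, $v^-$ of weight $w(v)$ and $v^+$ of weight $0$.
- There is one arc $v^-v^+$ if $v\in A$, and there are $k+1$ copies of it otherwise.
- Each arc $uv$ becomes $k+1$ copies of $u^+v^-$.

For a set $F$ of at most $k$ arcs, put $S_F=S_0\cup\{v\in A\setminus S_0:v^-v^+\in F\}$. Let $v\notin S_F$. Then $u^-$ lies in the component of $v^-$ in $H-F$ exactly when $u$ lies in the component of $v$ in $G-S_F$.

Apply Theorem 5 with anchors $\{v^-:v\in W\setminus S_0\}$. Output $S_F$ for each listed $F$ with $|F|\le k-|S_0|$.

Given $S^*$, consider $S_0=S^*\cap W$ and $F^*=\{v^-v^+:v\in S^*\setminus S_0\}$. Every anchor comes from a vertex outside $S^*$. Hence the anchored components of $H-F^*$ correspond to the components of $G-S^*$ meeting $W$, and $F^*$ is admissible. Let $F$ be the set that Theorem 5 provides. A component of $G-S_F$ meeting $W$ corresponds to an anchored component of $H-F$, and the safety of the latter is the required inequality. ∎

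## 5 FPT Approximation Scheme

In this section we prove the main theorem by choosing suitable anchors. A component of $G-S$ that avoids $S^*$ is contained in a component of $G-S^*$, so at most $k$ components of $G-S$ need attention. Corollary 6 handles those with an anchor. We choose the anchors so that each of the others either has negligible weight or is no heavier than many strongly connected sets that $S^*$ leaves intact.

**Theorem 7.** *There is a deterministic algorithm that, given $(G,w,A,k)$ and $\varepsilon$, lists $(k\log n/\varepsilon)^{O(k)}$ solutions in time $O^*((k/\varepsilon)^{O(k)})$ with the following property. For every solution $S^*$ there is a listed solution $S$ such that*
$$\mathrm{top}_j(S)\le(1+\varepsilon)\,\mathrm{top}_j(S^*)\qquad\text{for all }j=1,\dots,n.$$

*Proof.* If the vertices of positive weight form a solution, we list it. This handles every $S^*$ with $\mathrm{top}_1(S^*)=0$. Now fix $S^*$ with $\mathrm{top}_1(S^*)>0$.

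**Choosing the scale.** Order the vertices by non-increasing weight. The first vertex $v$ outside $S^*$ is among the first $k+1$, and $w(v)\le\mathrm{top}_1(S^*)\le n\,w(v)$. We try the $O(k\log n)$ positive values $\ell=2^aw(u)$, where $u$ is among the first $k+1$ vertices and $0\le a\le\lceil\log_2n\rceil$. One of them satisfies
$$\ell/2<\mathrm{top}_1(S^*)\le\ell,\tag{3}$$
and we analyze this value.

**A coarse solution.** We find a solution $M$ such that all components of $G-M$ have weight at most $2\ell$. Let $G_i$ be induced by the first $i$ vertices $v_1,\dots,v_i$. We compute such a solution $M_i$ for each $G_i$, starting from $M_0=\varnothing$.

Apply Corollary 6 to $G_i$ with $W=M_{i-1}\cup\{v_i\}$ and $\delta=1/2$. The set $S^*\cap V(G_i)$ satisfies its hypothesis. Hence some listed solution leaves only anchored components of weight at most $3\ell/2$. Its other components are contained in components of $G_{i-1}-M_{i-1}$, so they weigh at most $2\ell$. We can therefore find $M_i$ by checking the list. Any value of $\ell$ for which this check fails is discarded.

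**Choosing the anchors.** Put
$$\delta=\frac{\varepsilon}{4k},\qquad r=k+\left\lceil\frac{2k}{\varepsilon}\right\rceil.$$
Let $K_1,K_2,\dots$ be the components of $G-M$ in order of non-increasing weight, padded with empty sets if there are fewer than $r$. Put $U=K_1\cup\dots\cup K_r$ and $\tau=w(K_r)$. Then $w(U)\le2r\ell$.

Compute a $\delta/(2r)$-net of $\{u^-:u\in U\}$ in the split digraph of $G$. Let $N\subseteq U$ be the corresponding vertices of $G$. For any solution $S$, each component of $G-S$ corresponds to a $k$-range of the split digraph. Hence
$$\text{every component }Q\subseteq U\text{ of }G-S\text{ that avoids }N\text{ has }w(Q)\le\delta\ell.\tag{4}$$

Apply Corollary 6 with $W=M\cup N$, $\ell$, and $\delta$, and add its output to our list. Let $S$ be the solution it provides for $S^*$.

**Correctness.** Every component $Q$ of $G-S$ is of one of four types.

1. $Q$ avoids $S^*$. Then it is contained in a component of $G-S^*$.
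2. $Q$ meets $S^*$ and $W$. Then all but weight $\delta\ell$ of it lies in one component of $G-S^*$.
3. $Q$ meets $S^*$, avoids $W$, and is contained in $U$. Then $w(Q)\le\delta\ell$ by (4).
4. $Q$ meets $S^*$, avoids $W$, and is not contained in $U$. Since it avoids $M$, it lies in some $K_i$ with $i>r$. So $w(Q)\le\tau$.

At most $k$ components are of types 2 to 4.

Fix $j$, and suppose that $p\le k$ of the $j$ heaviest components of $G-S$ are of type 4. The others are pairwise disjoint. Apart from weight $k\delta\ell$ in total, they are covered by at most $j-p$ components of $G-S^*$. Therefore
$$\mathrm{top}_j(S)\le\mathrm{top}_{j-p}(S^*)+p\tau+k\delta\ell.$$
By (3), $k\delta\ell=\varepsilon\ell/4\le(\varepsilon/2)\,\mathrm{top}_j(S^*)$. It remains to show that
$$\mathrm{top}_{j-p}(S^*)+p\tau\le(1+\varepsilon/2)\,\mathrm{top}_j(S^*).\tag{5}$$

If the $j$-th entry of $x(S^*)$ is at least $\tau$, the left side of (5) is at most $\mathrm{top}_j(S^*)$.

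Otherwise $\tau>0$, and every component of $G-S^*$ of weight at least $\tau$ is among the $j$ heaviest. At least $r-k$ of the sets $K_1,\dots,K_r$ avoid $S^*$, and each of these lies in such a component. Hence $(r-k)\tau\le\mathrm{top}_j(S^*)$. It follows that $p\tau\le k\tau\le(\varepsilon/2)\,\mathrm{top}_j(S^*)$, which gives (5).

**Running time.** Every call to Corollary 6 has $\Lambda=(k\log n/\varepsilon)^{O(1)}$. Each scale needs one further net and at most $n+1$ calls, and only the last call contributes to the list. So the list has size $(k\log n/\varepsilon)^{O(k)}$. The time is $O^*((k\log n/\varepsilon)^{O(k)})=O^*((k/\varepsilon)^{O(k)})$. ∎

The CNC objective needs a short extra argument, because components of size one contribute nothing to it.

**Corollary 8.** *There is a deterministic algorithm that, given a graph or digraph $G$, an integer $k$, and $\varepsilon$, computes in time $(k/\varepsilon)^{O(k)}n^{O(1)}$ a set $S$ of at most $k$ vertices with*
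$$\mathrm{pairs}(G-S)\le(1+\varepsilon)\min_{|S^*|\le k}\mathrm{pairs}(G-S^*).$$

*Proof.* Apply Theorem 7 with unit weights and accuracy $\eta=\varepsilon/5$, and return the best listed solution. Let $S^*$ be optimal, and let $S$ be the solution listed for it.

The function $g(y)=\max\{0,y(y-1)/2\}$ is convex and non-decreasing for $y\ge0$. Lemma 2 gives
$$\sum_i g\!\left(\frac{x_i(S)}{1+\eta}\right)\le\sum_i g(x_i(S^*))=\mathrm{pairs}(G-S^*).$$
For an integer $a\ge2$ we have $a-1-\eta\ge(1-\eta)(a-1)$. Hence, for every integer $a\ge0$,
$$g\!\left(\frac{a}{1+\eta}\right)\ge\frac{1-\eta}{(1+\eta)^2}\binom a2.$$
The ratio is therefore at most $(1+\eta)^2/(1-\eta)$, which is at most $1+5\eta$ because $\eta\le1/3$. ∎

**Corollary 9.** *For every monotone symmetric norm $\|\cdot\|$, the list of Theorem 7 contains a solution $S$ with $\|x(S)\|\le(1+\varepsilon)\|x(S^*)\|$ for all solutions $S^*$. Given an oracle for the norm, such an $S$ can be found in time $O^*((k/\varepsilon)^{O(k)})$.*

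*Proof.* Let $S^*$ minimize the norm, and let $S$ be the solution listed for it. Apply Lemma 2 to $x(S)$ and $(1+\varepsilon)x(S^*)$. ∎

Both corollaries also hold for deleting edges or arcs. Subdivide each one by a vertex of weight zero, and let $A$ consist of the new vertices. The proof of Corollary 8 still applies, since it only needs integer component weights.

Theorem 7 also contains exact algorithms. For integer weights and an integer $\ell\ge1$, taking $\varepsilon=1/(2\ell)$ decides whether $k$ deletions can leave components of weight at most $\ell$. The time is $O^*((2k\ell)^{O(k)})$, which matches the bound of [5] for unit weights.

Since zero weights are allowed, the case $\ell=1$ includes Directed Subset Feedback Vertex Set [9]. Split each terminal into two vertices of weight one joined by an arc, and give all other vertices weight zero. The resulting time is $O^*(k^{O(k)})$, compared with $O^*(k^{O(k^2)})$ in [10].

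## 6 Lower Bounds

In this section we show that the exponent of $1/\varepsilon$ in Corollary 8 is of the right order, and that the choice of objective matters. The construction is a simplified form of the reduction of Hermelin et al. [15].

**Theorem 10.** *The following hold even for undirected split graphs.*

1. *A $(1+\varepsilon)$-approximation for CNC in time $f(k)(1/\varepsilon)^{g(k)}n^{O(1)}$ yields an algorithm for $k$-Clique in time $f'(k)n^{O(g(k)+1)}$.*
2. *Unless FPT = W[1], no algorithm with running time $f(k,\varepsilon)n^{O(1)}$, for computable $f$, finds a $(1-\varepsilon)$-approximate solution for maximizing $\mathrm{pairs}(G)-\mathrm{pairs}(G-S)$ over $|S|\le k$.*

*Proof.* Let $(G_0,k)$ be a Clique instance with $k\ge2$, padded with isolated vertices to have at least $2k^2$ vertices. Form $G$ from a clique on $V(G_0)$ by adding, for each edge of $G_0$, a vertex adjacent to its two ends. Let $n=|V(G)|$ and $m=n-k-\binom k2$. Then $m\ge n-k^2\ge n/2$.

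For $|S|\le k$, one component of $G-S$ contains all remaining clique vertices. Every other component is a single vertex that represents an edge with both ends in $S$. The large component thus has at least $m$ vertices, with equality exactly when $S$ is a $k$-clique of $G_0$. A $k$-clique therefore leaves $\binom m2$ connected pairs, while any other set leaves at least $\binom m2+m$.

For the first statement take $\varepsilon=1/n$. Since $\varepsilon\binom m2<m$, the algorithm must return a $k$-clique if one exists.

For the second statement, a $k$-clique separates $\binom n2-\binom m2\le k^2n$ pairs, and any other set separates at least $n/2$ fewer. So taking $\varepsilon=1/(3k^2)$ forces the algorithm to return a $k$-clique if one exists. ∎

## 7 Conclusion

We have shown that the budget alone suffices to approximate Critical Node Cut to any accuracy, on graphs and digraphs, and that the same list of solutions serves every monotone symmetric norm of the component weights. The result is incomparable with the treewidth scheme of [16], which allows large budgets.

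Two questions remain. The first is whether the factor $k^{O(k)}$ can be replaced by $2^{O(k)}$, which Theorem 10 does not exclude. The second concerns the variant in which every pair of vertices has its own connection cost. On digraphs, deciding whether its optimum is zero is Symmetric Directed Multicut, which is W[1]-hard [20], so no scheme exists unless FPT = W[1]. On undirected graphs the zero case is Multicut, which is FPT [19], and we do not know whether a scheme exists.
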